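\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\st}{\operatorname{st}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{ex}{Example}
\numberwithin{figure}{section}

\title{Matrices without Long Staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Staircases in $0$-$1$ matrices encode the monochromatic noncrossing trees of a two-colored complete bipartite graph drawn on two parallel lines. Gy\'arf\'as conjectured that every $n\times n$ matrix of zeros and ones has a staircase of $n-1$ equal entries. This paper disproves the conjecture for every $n\ge22$, by constructing matrices in which no staircase is longer than $15n/16+O(1)$. The construction also refutes a formula conjectured by Cs\'anyi, Hajnal and Nagy for $n\times N$ matrices. Finally, it is shown that monochromatic noncrossing caterpillars in a convex complete graph may likewise have to miss a positive fraction of the vertices.
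\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{staircase} in a $0$-$1$ matrix is a sequence of equal entries, each lying to the right of the previous one in the same row, or below it in the same column. Staircases come from geometric Ramsey theory. K\'arolyi, Pach and T\'oth~\cite{KPT} proved that every two-coloring of the edges of a complete geometric graph has a monochromatic noncrossing spanning tree. Gy\'arf\'as~\cite{Gy} raised the corresponding problem for $K_{n,n}$, drawn with its two vertex classes on parallel lines. There the monochromatic noncrossing trees are exactly the staircases of the matrix of colors.

Let $\st(n)$ be the largest length of a staircase that can be guaranteed in an $n\times n$ matrix. Gy\'arf\'as' conjecture, in the matrix form given by Cai, Grindstaff, Gy\'arf\'as and Shull~\cite{CGGS}, states that
$$\st(n)\ge n-1.$$
A simple example shows that $\st(n)\le n-1$ for $n>1$~\cite{CGGS}, and to our knowledge no better upper bound was known. The lower bound was raised from about $4n/5$~\cite{Gy} to $(4/5+\epsilon)n$~\cite{CGGS}, and then to $5n/6-7/12$ by Cs\'anyi, Hajnal and Nagy~\cite{CHN}. These three authors also introduced the analogous quantity $\st(n,N)$ for $n\times N$ matrices. They determined it for $N\ge\lfloor5n/2\rfloor-1$, and conjectured that their upper bound
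\begin{equation}\label{eq:CHN}
\st(n,N)\le\left\lceil\frac{2n+N-2}{3}\right\rceil
\qquad\text{for }n<N<\lfloor5n/2\rfloor-1
\end{equation}
is an equality.

We show that both conjectures are false.

Section~\ref{sec:bound} describes a family of matrices with no long staircase, which gives a new upper bound on $\st(n,N)$ (Theorem~\ref{thm:main}). We borrow from~\cite{CHN} the use of corner triangles separated by antidiagonal bands, and the method of bounding a staircase by counting antidiagonals. The new ingredient is a pair of thin barriers, placed so that they shorten the staircases of zeros without lengthening the longest staircases of ones.

The consequences are drawn in Section~\ref{sec:conj}.
\begin{itemize}
\item For $n\ge6$ we have $\st(n)\le n-\lfloor(n+10)/16\rfloor$. Hence Gy\'arf\'as' conjecture fails for every $n\ge22$ (Corollary~\ref{cor:square}).
\item The bound~\eqref{eq:CHN} exceeds the true value by a linear amount whenever $N/n$ tends to a limit smaller than $4/3$ (Corollary~\ref{cor:rect}).
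\end{itemize}

In Section~\ref{sec:further} it is shown that $\st(n)/n$ converges. The limit lies between $5/6$ and $15/16$, and we do not determine it. Section~\ref{sec:appendix} treats a related phenomenon in complete graphs.

\section{Basic concepts}

Throughout, $1\le n\le N$. The cell $(i,j)$ of an $n\times N$ matrix lies in row $i$, counted from the top, and column $j$, counted from the left. A \emph{line} is a row or a column. We put
$$\bar\imath=n+1-i,\qquad \bar\jmath=N+1-j,\qquad d(i,j)=i+j-1,\qquad \bar d(i,j)=\bar\imath+\bar\jmath-1.$$
Thus $d$ numbers the antidiagonals from the upper left corner, $\bar d$ numbers them from the lower right corner, and $d+\bar d=n+N$.

\subsection{Staircases}

\begin{definition}
A \emph{staircase} of length $\ell$ in a $0$-$1$ matrix $M$ is a sequence of $\ell$ cells, all with the same entry, in which each cell after the first is strictly to the right of its predecessor in the same row, or strictly below it in the same column. Consecutive cells need not be adjacent. Denote by $\st(M)$ the largest length of a staircase in $M$, by $\st(n,N)$ the minimum of $\st(M)$ over all $n\times N$ matrices, and let $\st(n)=\st(n,n)$.
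\end{definition}

\begin{ex}
In the matrix
$$\begin{pmatrix}1&0&1\\0&1&0\\0&0&1\end{pmatrix}$$
the cells $(1,1),(1,3),(3,3)$ form a staircase of ones. The cells $(1,1),(2,2),(3,3)$ do not.
\end{ex}

\begin{claim}\label{claim:basic}
A staircase meets each antidiagonal at most once. If its length is $\ell$, then it meets exactly $\ell+1$ lines.
\end{claim}

\begin{proof}
The first cell lies on two lines. Each step increases $d$ and enters exactly one new line.
\end{proof}

\begin{claim}\label{claim:trivial}
$\st(n,N)\le\lceil(n+N-1)/2\rceil$.
\end{claim}

\begin{proof}
Fill the first $\lceil(n+N-1)/2\rceil$ antidiagonals with zeros and the others with ones.
\end{proof}

\subsection{Noncrossing trees}

Place points $u_1,\dots,u_n$ and $v_1,\dots,v_N$ from left to right on two horizontal lines, and color the segment $u_iv_j$ by the entry of $M$ in the cell $(i,j)$.

\begin{remark}\label{rem:trees}
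Two segments $u_iv_j$ and $u_{i'}v_{j'}$ cross if and only if $(i-i')(j-j')<0$. So the edges of a noncrossing tree can be listed with both indices weakly increasing. Consecutive edges in this list share an endpoint, since otherwise the tree would be disconnected. It follows that monochromatic noncrossing trees with $\ell$ edges correspond to staircases of length $\ell$; see~\cite{CGGS}. All of these trees are caterpillars.
\end{remark}

\section{An upper bound}\label{sec:bound}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
For $1\le n\le N$,
$$\st(n,N)\le\max\left\{\left\lceil\frac{7n+8N-10}{16}\right\rceil,\ \left\lceil\frac{6n+8N-9}{15}\right\rceil\right\}.$$
\end{theorem}

The matrix that proves the theorem is defined in Subsection~\ref{sub:construction}. Its two kinds of staircases are bounded in Subsections~\ref{sub:ones} and~\ref{sub:zeros}.

\subsection{The construction}\label{sub:construction}

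Fix an integer $k$ such that
\begin{equation}\label{eq:k}
16k\ge7n+8N-10,\qquad 15k\ge6n+8N-9,\qquad 2k\le n+N-2.
\end{equation}
Define
$$b=n+N-1-2k,\qquad s=\max\{0,\,n-1-k\},\qquad t=N-1-k,$$
$$p=4b-1,\qquad q=3b+2t,\qquad \alpha=5b+t-1,\qquad \beta=n+1-5b.$$
Since $n\le N$, the last inequality in~\eqref{eq:k} gives $b\ge1$ and $0\le s\le t$.

\begin{claim}\label{claim:param}
The parameters satisfy
\begin{itemize}
\item[(i)] $\alpha+\beta=k+b$ and $p+q=\alpha+2b+t$;
\item[(ii)] $p+\beta+b=n$ and $q+\beta+b=N$;
\item[(iii)] $\alpha+2b+s\le n$ and $\alpha+2b+t\le N$;
\item[(iv)] $p-s\ge2b$ and $q-t\ge2b$;
\item[(v)] $b\le\beta\le k$ and $\alpha+b+t\le k$.
\end{itemize}
\end{claim}

\begin{proof}
The definitions give $k=n+t-b$ and $N=n+2t+1-b$, from which (i) and (ii) follow. They also give $s=\max\{0,b-t-1\}$. Hence $s\le b-1$, which implies (iv), and $s+t=\max\{t,b-1\}$.

The first two inequalities in~\eqref{eq:k} are equivalent, respectively, to
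$$n\ge8b-2\qquad\text{and}\qquad n\ge7b+t-1.$$
Together they give $n\ge7b+s+t-1=\alpha+2b+s$, and the first one gives $N\ge7b+2t-1=\alpha+2b+t$. This proves (iii). The second one says that $\beta\ge2b+t$. Since $k=\alpha+\beta-b$ and $\alpha\ge b$, part (v) follows.
\end{proof}

\begin{definition}\label{def:M}
The \emph{upper region} $U$ consists of the cells $(i,j)$ that satisfy at least one of the following conditions:
\begin{itemize}
\item[(U1)] $i\le p$ and $j\le q$;
\item[(U2)] $d\le\alpha$;
\item[(U3)] $j\le b$ and $d\le\alpha+b+s$;
\item[(U4)] $i\le b$ and $d\le\alpha+b+t$.
\end{itemize}
The \emph{lower region} $L$ consists of the cells that satisfy at least one of the following:
\begin{itemize}
\item[(L1)] $\bar d\le\beta$;
\item[(L2)] $\min\{\bar\imath,\bar\jmath\}\le b$ and $\bar d\le\beta+b$.
\end{itemize}
Let $W$ be the set of the remaining cells. The \emph{corners} $C,\bar C$ and the \emph{barriers} $P,Q$ are the sets of cells
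\begin{align*}
C&=\{d\le b\}, & P&=\{j\le b,\ p-s<d\le p\},\\
\bar C&=\{\bar d\le b\}, & Q&=\{i\le b,\ q-t<d\le q\}.
\end{align*}
Let $M$ be the $n\times N$ matrix with ones in $W\cup C\cup\bar C\cup P\cup Q$ and zeros elsewhere.
\end{definition}

\begin{ex}
For $n=N=22$ and $k=20$ we have $b=3$, $s=t=1$, $p=q=11$, $\alpha=15$ and $\beta=8$. The resulting matrix is shown in Figure~\ref{fig:22}.
\end{ex}

\begin{figure}[htb]
\centering
{\ttfamily\renewcommand{\arraystretch}{0.8}
\begin{tabular}{c}
1110000000100000000111\\
1100000001000000001111\\
1000000010000000011111\\
0000000000001111111111\\
0000000000011111111111\\
0000000000011111111111\\
0000000000011111111111\\
0000000000011111111111\\
0010000000011111111111\\
0100000000011111111111\\
1000000000011111111111\\
0000111111111111111110\\
0001111111111111111100\\
0001111111111111111000\\
0001111111111111111000\\
0001111111111111111000\\
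0001111111111111111000\\
0011111111111111110000\\
0111111111111111100000\\
1111111111111000000001\\
1111111111110000000011\\
1111111111100000000111
\end{tabular}}
\caption{\label{fig:22}A $22\times22$ matrix with no staircase of length $21$. The barriers are the two short antidiagonal runs of ones, in rows $1$--$3$ and $9$--$11$.}
\end{figure}

Informally, the band $W$ is narrow enough to keep staircases of ones short, but then $U$ and $L$ share some lines, along which a staircase of zeros can jump across the band. The corners and barriers force such a staircase to skip enough antidiagonals. The extra ones do no harm, because every line through them enters or leaves $W$ at a correspondingly less favorable place.

\begin{claim}\label{claim:regions}
\begin{itemize}
\item[(i)] The region $L$ misses the first $p$ rows and the first $q$ columns. The region $U$ misses the last $b$ rows and the last $b$ columns.
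\item[(ii)] Every cell of $U$ has $d\le p+q-1$, and $U\cap L=\emptyset$.
\item[(iii)] The sets $C$, $P$ and $Q$ lie in the rectangle {\rm(U1)}, and $\bar C\subseteq L$. Every cell of $P$ has $i>b$, and every cell of $Q$ has $j>b$.
\item[(iv)] Along any staircase, the cells in $U$ come first, then those in $W$, and then those in $L$.
\end{itemize}
\end{claim}

\begin{proof}
We use Claim~\ref{claim:param} throughout. A cell of $L$ has $\bar\imath\le\bar d\le\beta+b$, so $i>p$. A cell of $U$ has either $i\le p\le n-b$ or $i\le d\le\alpha+b+s\le n-b$. Columns are treated in the same way, and (i) follows.

Since $\alpha+b+s\le\alpha+b+t\le p+q-1$, each of (U1)--(U4) implies $d\le p+q-1$. By (i), the cells of $L$ have $d>p+q$. This proves (ii).

The inclusions in (iii) hold because $i,j\le d$ and $b\le\min\{p,q,\beta\}$. A cell of $P$ has $i=d+1-j>p-s-b\ge b$, and similarly for $Q$.

Finally, $U$ is closed under moving up or left, and $L$ is closed under moving down or right. As they are disjoint, we obtain (iv).
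\end{proof}

\subsection{Staircases of ones}\label{sub:ones}

\begin{lemma}\label{lem:ones}
Every staircase of ones in $M$ has length at most $k$.
\end{lemma}

\begin{proof}
Let $S$ be such a staircase. Its cells in $U$ belong to $C\cup P\cup Q$, and its cells in $L$ belong to $\bar C$. By Claim~\ref{claim:regions}(iii), each cell of $P$ is strictly below and strictly to the left of each cell of $Q$, so $S$ does not meet both barriers.

Suppose first that $S$ misses $W$. No line meets both $C\cup P\cup Q$ and $L$, by parts (i) and (iii) of Claim~\ref{claim:regions}. Hence $S$ is contained in one of $C\cup P$, $C\cup Q$ and $\bar C$. Each of these sets meets at most $b+t\le k$ antidiagonals, and we are done.

Otherwise, let $f$ and $g$ be the first and last cells of $S$ in $W$. Let $\ell$ be the number of cells of $S$ before $f$, and let $\bar\ell$ be the number after $g$. We will show that
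\begin{equation}\label{eq:ends}
\ell\le d(f)-\alpha-1\qquad\text{and}\qquad\bar\ell\le\bar d(g)-\beta-1.
\end{equation}
This suffices, since it bounds the length of $S$ by
$$\ell+\bigl(d(g)-d(f)+1\bigr)+\bar\ell\le n+N-1-\alpha-\beta=n+N-1-k-b=k.$$

Note that $f$ satisfies none of (U1)--(U4). If $\ell=0$, the first inequality in~\eqref{eq:ends} is the failure of (U2). If $\ell>0$, let $e=(i,j)$ be the cell of $S$ preceding $f$. There are three possibilities.
\begin{itemize}
\item If $e\in C$, then $\ell\le b$. The cell $f$ lies in one of the first $b$ rows or one of the first $b$ columns. Since (U3) and (U4) fail, $d(f)>\alpha+b$.

\item If $e\in P$, then the cells of $S$ up to $e$ lie in $C\cup P$, so
$$\ell\le b+d(e)-(p-s).$$
When $f$ is in the column of $e$, the failure of (U3) gives $d(f)>\alpha+b+s$, while $\ell\le b+s$. When $f$ is in the row of $e$, we have $i\le p$, so the failure of (U1) gives $d(f)\ge i+q$. Using $d(e)\le i+b-1$ and $p+q\ge\alpha+2b+s$, we get
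$$\ell\le i+2b+s-p-1\le i+q-\alpha-1\le d(f)-\alpha-1.$$

\item If $e\in Q$, exchange rows with columns, $p$ with $q$, and $s$ with $t$ in the previous case. The argument now uses (U4) and the equality $p+q=\alpha+2b+t$.
\end{itemize}
Thus the first inequality in~\eqref{eq:ends} always holds.

If $\bar\ell=0$, the second inequality is the failure of (L1) for $g$. If $\bar\ell>0$, the cells after $g$ lie in $\bar C$. Then $\bar\ell\le b$, and $g$ lies in one of the last $b$ rows or one of the last $b$ columns. Since (L2) fails for $g$, we have $\bar d(g)>\beta+b$, as needed.
\end{proof}

\subsection{Staircases of zeros}\label{sub:zeros}

\begin{lemma}\label{lem:zeros}
Every staircase of zeros in $M$ has length at most $k$.
\end{lemma}

\begin{proof}
Let $S$ be such a staircase. It lies in $U\cup L$. It avoids the first $b$ and the last $b$ antidiagonals, which are filled with ones. If $S\subseteq L$, its length is at most $\beta\le k$. If $S\subseteq U$, then by Claims~\ref{claim:regions}(ii) and~\ref{claim:param} its length is at most $p+q-1-b=\alpha+b+t-1\le k$.

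In the remaining case $S$ consists of $\ell$ cells of $U$, the last of which is $e$, followed by $\bar\ell$ cells of $L$, the first of which is $f$. The cells $e$ and $f$ share a line. Suppose that it is a row, and write $e=(i,j)$ and $f=(i,h)$. This row meets both regions, so Claim~\ref{claim:regions}(i) gives
$$i>p\ge b\qquad\text{and}\qquad\bar\imath>b.$$
In particular, $e$ satisfies (U2) or (U3).

If $j>b$, then $e$ satisfies (U2), and $\ell\le d(e)-b\le\alpha-b$. If $j\le b$, then all cells of $S$ up to $e$ lie in the first $b$ columns. Being zeros, they also avoid the $s$ antidiagonals of the barrier $P$. These antidiagonals come after the first $b$ and before that of $e$, since $p-s\ge b$ and $p<i\le d(e)$. Hence $\ell\le d(e)-b-s$, where $d(e)\le\alpha+b+s$ and $d(e)\le i+b-1$. In summary,
\begin{equation}\label{eq:first}
\ell\le\begin{cases}\alpha-b&\text{if }j>b,\\ \min\{\alpha,\ i-1-s\}&\text{if }j\le b.\end{cases}
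\end{equation}

For the second part of $S$ we have $\bar\ell\le\bar d(f)-b$. Let $\bar h=N+1-h$. If $\bar h>b$, then (L2) fails for $f$, so $\bar d(f)\le\beta$. If $\bar h\le b$, then $\bar d(f)\le\beta+b$ and $\bar d(f)\le\bar\imath+b-1$. Thus
\begin{equation}\label{eq:second}
\bar\ell\le\begin{cases}\beta-b&\text{if }\bar h>b,\\ \min\{\beta,\ \bar\imath-1\}&\text{if }\bar h\le b.\end{cases}
\end{equation}

If $j>b$ or $\bar h>b$, adding~\eqref{eq:first} and~\eqref{eq:second} gives $\ell+\bar\ell\le\alpha+\beta-b=k$. Otherwise it gives
$$\ell+\bar\ell\le(i-1-s)+(\bar\imath-1)=n-1-s\le k.$$

When $e$ and $f$ share a column, the same argument applies with $N$, $q$, $t$, $Q$ and (U4) in place of $n$, $p$, $s$, $P$ and (U3). Its last line becomes $N-1-t=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be the right hand side. If $2k\ge n+N-1$, then $\st(n,N)\le k$ by Claim~\ref{claim:trivial}. Otherwise $k$ satisfies~\eqref{eq:k}, and Lemmas~\ref{lem:ones} and~\ref{lem:zeros} show that the matrix of Definition~\ref{def:M} has $\st(M)\le k$.
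\end{proof}

\section{Two conjectures}\label{sec:conj}

\subsection{Square matrices}

\begin{corollary}\label{cor:square}
For $n\ge6$,
$$\st(n)\le n-\left\lfloor\frac{n+10}{16}\right\rfloor.$$
In particular, $\st(n)\le n-2$ for every $n\ge22$, so Gy\'arf\'as' conjecture is false.
\end{corollary}

\begin{proof}
Take $N=n$ in Theorem~\ref{thm:main}. For $n\ge6$ we have $(15n-10)/16\ge(14n-9)/15$, and $\lceil(15n-10)/16\rceil=n-\lfloor(n+10)/16\rfloor$.
\end{proof}

\begin{remark}
Every two-coloring of $K_{n,n}$ has a monochromatic tree with at least $n$ vertices (see~\cite{CHN}). By Remark~\ref{rem:trees} and Corollary~\ref{cor:square}, some two-coloring of its drawing on two parallel lines has no monochromatic noncrossing tree with more than $15n/16+O(1)$ vertices. So forbidding crossings costs a constant factor here, whereas for complete graphs it costs nothing~\cite{KPT}.
\end{remark}

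\subsection{Rectangular matrices}

\begin{corollary}\label{cor:rect}
Let $1\le\rho<4/3$, and let $n\to\infty$ with $N>n$ and $N/n\to\rho$. Then
$$\left\lceil\frac{2n+N-2}{3}\right\rceil-\st(n,N)\ge\left(\min\left\{\frac{11-8\rho}{48},\ \frac{4-3\rho}{15}\right\}-o(1)\right)n.$$
The minimum is positive, so the conjecture of Cs\'anyi, Hajnal and Nagy is false.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it is enough to subtract each of $(7+8\rho)/16$ and $(6+8\rho)/15$ from $(2+\rho)/3$.
\end{proof}

\begin{ex}
Theorem~\ref{thm:main} gives $\st(14,15)\le13$, while the conjectured value is $14$.
\end{ex}

\section{Further asymptotic aspects}\label{sec:further}

\begin{proposition}\label{prop:limit}
The limit $c=\lim_{n\to\infty}\st(n)/n$ exists, and
$$\frac56\le c=\inf_{n\ge1}\frac{\st(n)+1}{n}\le\frac{15}{16}.$$
\end{proposition}

\begin{proof}
Take an $n\times n$ matrix $A$ with $\st(A)=\st(n)$, and replace each entry by a constant $m\times m$ block. Given a staircase of length $\ell$ in the new matrix, list the blocks that it visits, omitting repetitions. They form a staircase in $A$, which meets at most $\st(n)+1$ lines by Claim~\ref{claim:basic}. The original staircase therefore meets at most $m(\st(n)+1)$ lines, and so $\ell+1\le m(\st(n)+1)$.

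Passing to a submatrix cannot increase $\st$. Hence, for all $r$ and $n$,
$$\st(r)+1\le\lceil r/n\rceil\,(\st(n)+1).$$
Letting $r\to\infty$ shows that $\limsup_r\st(r)/r\le(\st(n)+1)/n$ for every $n$. So the limit exists and equals the infimum. The lower bound on $c$ follows from the inequality $\st(n)\ge5n/6-7/12$ of~\cite{CHN}, and the upper bound from Corollary~\ref{cor:square}.
\end{proof}

By Proposition~\ref{prop:limit}, any $n\times n$ matrix $A$ with $\st(A)+1<15n/16$ would improve our constant. We do not claim that either $15/16$ or $22$ is optimal.

\begin{question}
What is the value of $c$? What is the smallest $n$ with $\st(n)<n-1$?
\end{question}

\begin{question}
Is the bound~\eqref{eq:CHN} asymptotically sharp for some ratio $N/n$ in the interval $[4/3,5/2)$?
\end{question}

\section{Appendix: complete graphs}\label{sec:appendix}

A \emph{caterpillar} is a tree that has a path, its \emph{spine}, such that every vertex is on the path or adjacent to it. In view of Remark~\ref{rem:trees}, it is natural to ask whether the spanning tree found in~\cite{KPT} can always be taken to be a caterpillar. We recall this question being attributed to Perles, but we cannot give a source and make no claim about its status. The answer is negative, again by a linear margin.

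\begin{proposition}
For every $m\ge1$, the segments spanned by $14m$ points in convex position can be colored red and blue so that every monochromatic noncrossing caterpillar has at most $13m$ vertices.
\end{proposition}

\begin{proof}
Number the points $1,\dots,14m$ in cyclic order, and call $|x-y|$ the length of the edge $xy$. Split the points into consecutive intervals
$$A_1,\ X_1,\ B_1,\ B_2,\ X_2,\ A_2$$
with $|X_i|=m$ and $|A_i|=|B_i|=3m$, and let $H_i=A_i\cup X_i\cup B_i$. An edge is red if it has length at most $m$ and both ends in the same $H_i$, or if it joins $X_1$ to $X_2\cup A_2$, or if it joins $X_2$ to $A_1$. All other edges are blue. Let $T$ be a monochromatic noncrossing caterpillar with at least one edge. We show that $T$ misses at least $m$ points.

Suppose that $T$ is blue. If $T$ has an edge with both ends in the same $H_i$, choose a shortest such edge (a similar step appears in~\cite{KPRU}). At least $m$ points lie strictly between its ends. None of them belongs to $T$, because an edge of $T$ at such a point would be a shorter edge inside $H_i$. If $T$ has no such edge, then all its edges at $X_1$ go to $B_2$, and all its edges at $X_2$ go to $B_1$. Any two edges of these two kinds cross, so $T$ misses $X_1$ or $X_2$ entirely.

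Suppose that $T$ is red. Every edge between $X_1$ and $A_2$ crosses every edge between $X_2$ and $A_1$, so by symmetry we may assume that $T$ has no edge of the second kind. Then every edge of $T$ that meets one of the three intervals $A_1$, $B_1$, $B_2$ has length at most $m$, and it either stays in that interval or ends in the adjacent $X_i$. Define the \emph{depth} of a point in these intervals as its distance from that $X_i$. Each of the three intervals has $m$ points of depth greater than $2m$.

Assume, for a contradiction, that $T$ contains such a point in all three intervals. Then the spine contains a point of depth greater than $m$ in each of them. One of these three points, say $v$, lies between the other two along the spine. Follow the spine from $v$ in both directions until it first leaves the interval of $v$, along edges $zx$ and $z'x'$ with $x,x'\in X_i$. The points $z$ and $z'$ have depth at most $m$, so $v,z,z'$ are distinct. Say $z'$ has smaller depth than $z$. Then $z'$ lies strictly between $x$ and $z$, and $v$ does not. The part of the spine from $z'$ to $v$ avoids $x$ and $z$, so it crosses the edge $zx$. This contradiction completes the proof.
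\end{proof}

\begin{thebibliography}{9}

\bibitem{CGGS} S. Cai, G. Grindstaff, A. Gy\'arf\'as and W. Shull, Noncrossing monochromatic subtrees and staircases in $0$-$1$ matrices, \emph{Journal of Discrete Mathematics} (2014), Article ID 731519.

\bibitem{CHN} J. Cs\'anyi, P. Hajnal and G. V. Nagy, On the staircases of Gy\'arf\'as, \emph{Electron. J. Combin.} 23(2) (2016), \#P2.17; arXiv:1511.03504.

\bibitem{Gy} A. Gy\'arf\'as, Ramsey and Tur\'an-type problems for non-crossing subgraphs of bipartite geometric graphs, \emph{Ann. Univ. Sci. Budapest. Sect. Math.} 54 (2011), 47--56.

\bibitem{KPT} G. K\'arolyi, J. Pach and G. T\'oth, Ramsey-type results for geometric graphs, I, \emph{Discrete Comput. Geom.} 18 (1997), 247--255.

\bibitem{KPRU} C. Keller, M. A. Perles, E. Rivera-Campo and V. Urrutia-Galicia, Blockers for non-crossing spanning trees in complete geometric graphs, in \emph{Thirty Essays on Geometric Graph Theory}, Springer, 2013; arXiv:1201.4782.

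\end{thebibliography}

\end{document}
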